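\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{One action for the rotating black-bounce family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matter source is constructed for the rotating black-bounce spacetimes in standard general
relativity. One explicit two-derivative action, containing no free parameters, has every
black-bounce Kerr--Newman geometry of non-negative mass as an exact solution. Mass, spin, charge
and bounce parameter all label solutions of this one theory. The matter consists of a phantom
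sigma model on the round two-sphere, five abelian vector fields with analytic and nondegenerate
couplings, and a three-form. All fields are regular at the horizons, on the axis and at the
bounce. Two constraints on the matter content are also proved. The source used in the static
case, one scalar plus nonlinear electrodynamics, fails at every nonzero spin if the scalar shares
the symmetries of the metric. The exterior of an uncharged black hole in the family can be
supported by such scalars, together with matter obeying the null energy condition, if and only if
$a^2\le\frac{\sqrt3}{2}m^2$.
\end{abstract}

\section{Introduction}

The black holes of classical general relativity (GR) conceal curvature singularities, and much
effort has gone into nonsingular geometries which could replace them and be confronted with
observation. Among the most widely used are the black-bounce spacetimes, reviewed
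in~\cite{Simpson}. The original Simpson--Visser (SV) metric~\cite{SV} passes from a regular black
hole to a traversable wormhole as a length $\ell$ is increased. It has since been given more
general mass functions~\cite{Lobo}, spin~\cite{MFL} and charge~\cite{Franzin}. The last step
yields the four-parameter black-bounce Kerr--Newman (bbKN) spacetime.

These metrics were postulated, and finding a theory which they solve is a separate problem. For
bbKN the Einstein tensor is known, and its charge-dependent part has been read as an
electromagnetic field accompanied by charged dust or by an anisotropic
fluid~\cite{Simpson,Franzin}. No action underlies either reading. Much more is known in static
spherical symmetry. There, a phantom scalar together with nonlinear electrodynamics (NLED) is an
exact source~\cite{BW,Canate,RS}, although the parameters of the metric then appear in the
Lagrangian. Static black-bounces have also been obtained from scalar-dependent Maxwell
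couplings~\cite{HY,nonminimal} and from a self-interacting three-form~\cite{LR}. Mazza has
recently obtained SV as a vacuum of a purely metric theory, with the mass as an integration
constant and $\ell$ as a coupling~\cite{Mazza}.

Finding a source for the \emph{rotating} metrics was posed as an open problem by Bronnikov and
Walia~\cite{BW}. One can always reproduce a single given metric using four scalars whose couplings
are built from that metric~\cite{NN}, but the theory then changes with every parameter. No fixed
action for the rotating family appears to be known. The following results are proved below:
\begin{itemize}
\item One parameter-free action has every bbKN spacetime with $m\ge0$ as a smooth exact solution
(Theorem~\ref{T:main}). The construction also works for any other smooth radial mass profile.
\item The static source of~\cite{BW,Canate,RS} cannot be set rotating with a stationary
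axisymmetric scalar, whatever the NLED Lagrangian (Theorem~\ref{T:nogo}).
\item For zero charge there is a sharp spin threshold, up to which the scalars can be the only
exotic matter outside the horizon (Theorem~\ref{T:nec}).
\end{itemize}

Three ingredients are borrowed. The gauge fields are aligned with the principal directions of a
metric of Carter's form~\cite{Carter}, as in the work of Garc\'ia-D\'iaz and Ay\'on-Beato on
rotating NLED black holes~\cite{GD,AB}. The scalar sector is suggested by the Kerr--Sen
solution~\cite{Sen}, whose function $\rho^2$ turns into that of bbKN when the dilaton charge is
made imaginary; related phantom continuations appear in~\cite{ACFR}. Finally, a three-form is used
to make the strength of a potential an integration constant~\cite{HT,HajianTekin}.

The geometry is treated first, then the source, and then the constraints on the matter content.
The signature is $(-,+,+,+)$, and $G=c=1$.

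\section{Stationary axisymmetry}

\subsection{Black-bounce Kerr--Newman}

Fix a smooth function $D:\mathbb R\to\mathbb R$, to be called the profile. For $\ell>0$, consider
\begin{equation}\label{metric}
\dd s^2=-\frac{\Delta}{\rho^2}(\dd t-a\sin^2\theta\,\dd\phi)^2
+\frac{\sin^2\theta}{\rho^2}\big[(r^2+\ell^2+a^2)\dd\phi-a\,\dd t\big]^2
+\frac{\rho^2}{\Delta}\dd r^2+\rho^2\dd\theta^2 ,
\end{equation}
where
\begin{equation}
\rho^2=r^2+\ell^2+a^2\cos^2\theta,\qquad \Delta=r^2+\ell^2+a^2+Q^2+m\ell\,D(r/\ell).
\end{equation}
This covers the stationary geometries of~\cite{Simpson} as follows:
\begin{itemize}
\item $D(x)=-2\sqrt{1+x^2}$ gives bbKN. Its limits are black-bounce Kerr ($Q=0$), black-bounce
Reissner--Nordstr\"om ($a=0$), and SV ($a=Q=0$).
\item $D(x)=-2x^k(1+x^2)(1+x^{2n})^{-(k+1)/2n}$ gives the two-index family of~\cite{Lobo} when
$a=Q=0$, and a charged rotating version of it otherwise.
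\end{itemize}
To cross horizons, put $\dd v=\dd t+(r^2+\ell^2+a^2)\dd r/\Delta$,
$\dd\varphi=\dd\phi+a\,\dd r/\Delta$ and $\omega=\dd v-a\sin^2\theta\,\dd\varphi$. Then
\begin{equation}\label{ingoing}
\dd s^2=-\frac{\Delta}{\rho^2}\,\omega^2+2\,\omega\,\dd r+\rho^2\dd\theta^2
+\frac{\sin^2\theta}{\rho^2}\big[(r^2+\ell^2+a^2)\dd\varphi-a\,\dd v\big]^2 .
\end{equation}
This is a smooth Lorentzian metric on $\mathcal M=\mathbb R_v\times\mathbb R_r\times S^2$, with
volume form $\vol=\rho^2\sin\theta\,\dd v\wedge\dd r\wedge\dd\theta\wedge\dd\varphi$. The manifold
$\mathcal M$ includes the axis, the horizons, the bounce $r=0$ and both ends $r\to\pm\infty$.

It is convenient to define
\begin{equation}\label{xy}
x=\frac r\ell,\qquad y=\frac{a\cos\theta}{\ell},\qquad z=\sqrt{1+x^2},\qquad \sigma=1+x^2+y^2 .
\end{equation}
For the rest of this section take $\ell=1$ and $a\ne0$, and work where $\Delta\sin\theta\neq0$.
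With $\tau=t-a\phi$, $\psi=\phi/a$ and $Y=a^2-y^2$, the metric has Carter's form
\begin{equation}\label{carter}
\dd s^2=-\frac{\Delta}{\sigma}(\omega^0)^2+\frac\sigma\Delta\,\dd x^2+\frac\sigma Y\,\dd y^2
+\frac Y\sigma(\omega^3)^2,\qquad
\omega^0=\dd\tau+y^2\dd\psi,\quad \omega^3=\dd\tau-z^2\dd\psi .
\end{equation}
Let $\Pi$ be the tensor with mixed components $\diag(-1,-1,1,1)$ in the coframe
$(\omega^0,\dd x,\dd y,\omega^3)$.

\subsection{Curvature}

The Einstein tensor of bbKN was found in~\cite{MFL,Franzin}. What is needed here is a particular
splitting of the Ricci tensor, which is derived for general $\Delta$ and $Y$.

\begin{lemma}\label{L:ricci}
For any functions $\Delta(x)\ne0$ and $Y(y)>0$, the metric~\eqref{carter} has
\begin{equation}\label{ricci}
R_{\mu\nu}=-\frac{2}{\sigma^2}\big(\partial_\mu x\,\partial_\nu x+\partial_\mu y\,\partial_\nu y\big)
+\cV\,g_{\mu\nu}+\cE\,\Pi_{\mu\nu},
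\end{equation}
where
\begin{equation}\label{VE}
\cV=-\frac{\Delta''+Y''}{4\sigma},\qquad
\cE=\frac{\Delta''-Y''}{4\sigma}-\frac{x\Delta'-yY'}{\sigma^2}+\frac{(\sigma-2)(\Delta-Y)}{\sigma^3}.
\end{equation}
\end{lemma}

\begin{proof}
Split the metric into the $(x,y)$ block $h$ and the $(\tau,\psi)$ block $\gamma$. Then
$\det\gamma=-\Delta Y$ and $\sqrt{-g}=\sigma$. Put $K_i=\gamma^{-1}\partial_i\gamma$. By the
standard reduction formulae the Ricci tensor is block diagonal, with blocks
\begin{equation}\label{reduction}
R^A{}_B=-\frac1{2\sigma}\big[\partial_x(\Delta K_x)+\partial_y(YK_y)\big]^A{}_B,\qquad
R_{ij}=\tfrac12R[h]\,h_{ij}-\tfrac12\nabla_i\nabla_j\ln|\Delta Y|-\tfrac14\tr(K_iK_j).
\end{equation}
Write $\alpha=2x/\sigma$ and $\beta=2y/\sigma$, so that
\begin{equation}\label{ab}
\alpha_x+\alpha^2=\beta_y+\beta^2=\frac2\sigma,\qquad \alpha^2+\beta^2=\frac4\sigma-\frac4{\sigma^2}.
\end{equation}
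Let $L$ be the matrix taking $(\dd\tau,\dd\psi)$ to $(\omega^0,\omega^3)$, and define
$B_i=(\partial_iL)L^{-1}$ and $\hat K_i=LK_iL^{-1}$. One finds
\[
B_x=\alpha\begin{pmatrix}0&0\\-1&1\end{pmatrix},\qquad
B_y=\beta\begin{pmatrix}1&-1\\0&0\end{pmatrix},
\]
\[
\Delta\hat K_x=\begin{pmatrix}\Delta'-\alpha\Delta&\alpha Y\\-\alpha\Delta&\alpha\Delta\end{pmatrix},\qquad
Y\hat K_y=\begin{pmatrix}\beta Y&-\beta Y\\ \beta\Delta&Y'-\beta Y\end{pmatrix}.
\]
In the new basis $\partial_i$ acts on matrices as $\partial_i+[\,\cdot\,,B_i]$. The bracket
in~\eqref{reduction} therefore becomes
\[
\begin{pmatrix}\Delta''-(\alpha\Delta)_x-\alpha^2Y&2Y/\sigma\\-2\Delta/\sigma&(\alpha\Delta)_x+\alpha^2Y\end{pmatrix}
+\begin{pmatrix}(\beta Y)_y+\beta^2\Delta&-2Y/\sigma\\2\Delta/\sigma&Y''-(\beta Y)_y-\beta^2\Delta\end{pmatrix}.
\]
The off-diagonal entries cancel. By~\eqref{ab}, the diagonal entries give $R^0{}_0=\cV-\cE$ and
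$R^3{}_3=\cV+\cE$.

For the other block one has
\begin{align*}
\tfrac12R[h]&=-\tfrac1{2\sigma}\big(\alpha_x\Delta+\tfrac12\alpha\Delta'+\beta_yY+\tfrac12\beta Y'\big),\\
\tfrac12\Delta\,\nabla_x\nabla_x\ln|\Delta Y|&=\tfrac12\Delta''-\tfrac{\Delta'^2}{4\Delta}-\tfrac14\alpha\Delta'+\tfrac14\beta Y',\\
\tfrac14\Delta\tr K_x^2&=\tfrac{\Delta'^2}{4\Delta}-\tfrac12\alpha\Delta'+\tfrac12\alpha^2(\Delta-Y),\\
\tfrac12\nabla_x\nabla_y\ln|\Delta Y|&=-\tfrac14\big(\beta\Delta'/\Delta+\alpha Y'/Y\big)=-\tfrac14\tr(K_xK_y).
\end{align*}
Hence $R_{xy}=0$, and
\[
R^x{}_x-R^0{}_0=-\frac{\Delta}{2\sigma}\big(2\alpha_x+\alpha^2-\beta^2\big)=-\frac{2\Delta}{\sigma^3}.
\]
The same calculation with $(x,\Delta)$ and $(y,Y)$ interchanged gives
$R^y{}_y-R^3{}_3=-2Y/\sigma^3$. Together these are~\eqref{ricci}.
\end{proof}

The expressions~\eqref{VE} are linear in $(\Delta,Y)$, and both vanish on the pair
$(z^2+a^2,\,a^2-y^2)$. For the metrics~\eqref{metric} one is left with
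\begin{equation}\label{VEfamily}
\cV=-m\,\frac{D''}{4\sigma},\qquad
\cE=m\,\frac{\tfrac14\sigma^2D''-x\sigma D'+(\sigma-2)D}{\sigma^3}+Q^2\,\frac{\sigma-2}{\sigma^3}.
\end{equation}
As functions of $x$ and $y$, these do not involve the spin. This is what allows a single theory to
serve the whole family. The three terms of~\eqref{ricci} will be supplied by a sigma model, a
three-form and vector fields respectively.

\subsection{Aligned gauge fields}

Call a function \emph{separable} if it has the form $P=[u(x)+s(y)]/\sigma$. The one-form
$(u\,\omega^0+s\,\omega^3)/\sigma$ has $\tau$-component $P$ and $\psi$-component
$y^2P-s=u-z^2P$. Its exterior derivative is therefore
\begin{equation}\label{FP}
F[P]=P_x\,\dd x\wedge\omega^0+P_y\,\dd y\wedge\omega^3 ,
\end{equation}
and so this two-form is closed. Write $\partial_+=\partial_x+i\partial_y$ and
$\{P,\tilde P\}=P_x\tilde P_y-P_y\tilde P_x$.

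\begin{lemma}\label{L:gauge}
Let $P^I$ and $\tilde P_I$ be separable. Let $M=f+i\vartheta$ be a complex symmetric matrix
function, with $f$ and $\vartheta$ real, such that
\begin{equation}\label{constitutive}
M_{IJ}\,\partial_+P^J=-i\,\partial_+\tilde P_I .
\end{equation}
Then the two-forms $F^I=F[P^I]$ satisfy $\dd(f_{IJ}{*F^J}-\vartheta_{IJ}F^J)=0$, and
\begin{equation}\label{Tgauge}
2f_{IJ}\Big(F^I_{\mu\alpha}F^J_\nu{}^{\alpha}-\tfrac14g_{\mu\nu}F^I_{\alpha\beta}F^{J\alpha\beta}\Big)
=\sum_I\{P^I,\tilde P_I\}\,\Pi_{\mu\nu}.
\end{equation}
\end{lemma}

\begin{proof}
For either sign of $\Delta$, the forms $\dd x\wedge\omega^0$ and $\dd y\wedge\omega^3$ are unit
area forms of two orthogonal planes, the first of which is timelike. Thus
$*(\dd x\wedge\omega^0)=\dd y\wedge\omega^3$ and $*(\dd y\wedge\omega^3)=-\dd x\wedge\omega^0$.
Label the form $E\,\dd x\wedge\omega^0+B\,\dd y\wedge\omega^3$ by $E+iB$. Then $*$ acts as
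multiplication by $i$, and $F[P]$ has label $\partial_+P$. It follows that
$f_{IJ}{*F^J}-\vartheta_{IJ}F^J$ has label $iM_{IJ}\partial_+P^J=\partial_+\tilde P_I$. It equals
$F[\tilde P_I]$, and so is closed.

For a single field with $f=1$, the left side of~\eqref{Tgauge} is $(E^2+B^2)\Pi_{\mu\nu}$. In
general the coefficient of $\Pi_{\mu\nu}$ is therefore
\[
f_{IJ}\,\overline{\partial_+P^I}\,\partial_+P^J
=\re\big(\overline{\partial_+P^I}\,M_{IJ}\,\partial_+P^J\big)
=\re\big(-i\,\overline{\partial_+P^I}\,\partial_+\tilde P_I\big)
=\sum_I\{P^I,\tilde P_I\}.\qedhere
\]
\end{proof}

The task is now to write $\cE$ as a sum of such brackets. Take $P^I=u_I(x)/\sigma$ and
$\tilde P_I=s_I(y)/\sigma$, with the following five pairs:
\begin{equation}\label{table}
\begin{array}{c|ccc|cc}
I&1&2&3&4&5\\ \hline
u_I&z^2\arctan x&\tfrac14x^2D'-xD&\tfrac14D'&x&1\\[2pt]
s_I&0&y&y+y^3&-y&0
\end{array}
\end{equation}
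Pairs 1 and 5 have zero bracket. They are included to keep the couplings regular. In general
\begin{equation}\label{bracket}
\sigma^3\{u/\sigma,\,s/\sigma\}=s'\,(z^2u'-2xu)+u'\,(y^2s'-2ys).
\end{equation}
Since $u_2'=\frac14x^2D''-\frac12xD'-D$, this gives
\begin{align}
\sigma^3\sum_{I=1}^3\{P^I,\tilde P_I\}
&=(z^2-y^2)u_2'-2xu_2+(1+3y^2)(z^2u_3'-2xu_3)+(y^4-y^2)u_3'\notag\\
&=\tfrac14\sigma^2D''-x\sigma D'+(\sigma-2)D,\label{massid}\\
\sigma^3\sum_{I=4}^5\{P^I,\tilde P_I\}&=x^2+y^2-1=\sigma-2 .\label{chargeid}
\end{align}
These are exactly the coefficients of $m$ and $Q^2$ in $\sigma^3\cE$.

\section{An exact source}

\subsection{The action}

Now regard $x$ and $y$ as two scalar fields, with $z$ and $\sigma$ the functions of them given
in~\eqref{xy}. Add five one-forms $A^I$ with $F^I=\dd A^I$, a three-form $C$, and an auxiliary
scalar $\chi$. The action is
\begin{align}\label{action}
16\pi S=\int\Big[&R+\frac{2\big[(\nabla x)^2+(\nabla y)^2\big]}{\sigma^2}
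-f_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\vartheta_{IJ}F^I_{\mu\nu}{*F}^{J\mu\nu}-2\chi^2W\Big]\vol\notag\\
&+2\int\chi\,\dd C ,
\end{align}
where $W=-D''(x)/4\sigma$, and the couplings $M(x,y)=f+i\vartheta$ are specified below. The
scalars are phantom, and they are stereographic coordinates on a round two-sphere. For the bbKN
profile, $W=1/(2z^3\sigma)$ is positive. Eliminating $\chi$ then leaves the usual kinetic term
$-H_{\mu\nu\alpha\beta}H^{\mu\nu\alpha\beta}/48W$ for $H=\dd C$.

Varying $g$, $A^I$, $C$ and $\chi$ gives
\begin{gather}
R_{\mu\nu}=-\frac{2}{\sigma^2}\big(\partial_\mu x\,\partial_\nu x+\partial_\mu y\,\partial_\nu y\big)
+\chi^2Wg_{\mu\nu}
+2f_{IJ}\Big(F^I_{\mu\alpha}F^J_\nu{}^{\alpha}-\tfrac14g_{\mu\nu}F^I_{\alpha\beta}F^{J\alpha\beta}\Big),\label{einstein}\\
\dd\big(f_{IJ}{*F^J}-\vartheta_{IJ}F^J\big)=0,\qquad \dd\chi=0,\qquad \dd C=2\chi W\,\vol .\label{forms}
\end{gather}
There are in addition the equations for $x$ and $y$.

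Using the functions in~\eqref{table}, define $p_I=\partial_+P^I$ and
$n_I=-i\,\partial_+\tilde P_I$. The matrix $M$ is block diagonal, with a mass block ($I=1,2,3$)
and a charge block ($I=4,5$):
\begin{gather}
M^{(m)}=\begin{pmatrix}-(M_{12}\,p_2+M_{13}\,p_3)/p_1&M_{12}&M_{13}\\M_{12}&1&0\\M_{13}&0&0\end{pmatrix},
\qquad M_{12}=\frac{n_2-p_2}{p_1},\quad M_{13}=\frac{n_3}{p_1},\label{Mm}\\
M^{(Q)}=\frac1{w^2+\lambda}\begin{pmatrix}w^2-\lambda&(1+\lambda)w\\(1+\lambda)w&\tfrac12(1+\lambda)(1-w^2)\end{pmatrix},
\qquad w=x+iy,\quad\lambda=1+y^2 .\label{MQ}
\end{gather}
None of $m$, $a$, $Q$ or $\ell$ appears in the action.

\begin{lemma}\label{L:M}
The matrix $M$ is smooth on the whole $(x,y)$ plane, and real-analytic if $D$ is. It
satisfies $M_{IJ}p_J=n_I$. The kinetic matrix $f$ is everywhere nondegenerate, with three positive
and two negative eigenvalues.
\end{lemma}

\begin{proof}
One has $u_1'=1+2x\arctan x$, so that $0<u_1'<3z^2$ and $z^2u_1'-2xu_1=z^2$.
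By~\eqref{bracket},
\[
\sigma^3\{P^1,\tilde P_3\}=z^2+(3z^2-u_1')\,y^2+u_1'\,y^4>0 .
\]
In particular $p_1$ never vanishes, so $M^{(m)}$ is regular. The relation $Mp=n$ for this block is
immediate from~\eqref{Mm}, since $n_1=0$. Moreover $f_{13}=\{P^1,\tilde P_3\}/|p_1|^2>0$. Hence
$\det f^{(m)}=-f_{13}^2<0$, and as $f_{22}=1$ this block has exactly one negative eigenvalue.

In the charge block, $w^2+\lambda=z^2+2ixy$ never vanishes. One computes
\[
\sigma^2(p_4,p_5)=(1-w^2,\,-2w),\qquad \sigma^2(n_4,n_5)=(-1-w^2,\,0),
\]
and $Mp=n$ follows on multiplying out. With $\kappa=z^2+2y^2$, the real part of the block is
\[
f^{(Q)}=\frac1{z^4+4x^2y^2}
\begin{pmatrix}(x^2-1)\kappa&(2+y^2)x\kappa\\(2+y^2)x\kappa&\tfrac12(2+y^2)(1-x^4+y^2-3x^2y^2)\end{pmatrix}.
\]
Its determinant is $-\tfrac12(2+y^2)\kappa\sigma/(z^4+4x^2y^2)$, which is negative.
\end{proof}

\subsection{The solutions}

\begin{theorem}\label{T:main}
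Fix the profile $D$. For all $\ell>0$, $m\ge0$ and $a,Q\in\mathbb R$, the metric~\eqref{ingoing}
and the fields
\begin{equation}\label{solution}
\begin{gathered}
x=\frac r\ell,\qquad y=\frac{a\cos\theta}\ell,\qquad A^I=q_I\,\frac{u_I(x)}{\sigma}\,\omega
\quad(\text{no sum}),\\
q_1=q_2=q_3=\sqrt{m/\ell},\qquad q_4=q_5=Q/\ell,\\
\chi=\sqrt{m/\ell^3},\qquad C=\tfrac12\chi\ell^3D'(x)\sin\theta\,\dd v\wedge\dd\theta\wedge\dd\varphi
\end{gathered}
\end{equation}
are smooth on $\mathcal M$ and solve all the field equations of~\eqref{action}. In particular, for
$D=-2\sqrt{1+x^2}$, every bbKN spacetime with $m\ge0$ is an exact solution of one and the same
analytic theory.
\end{theorem}

\begin{proof}
Smoothness holds because $\cos\theta$, $\sin^2\theta\,\dd\varphi$ and
$\sin\theta\,\dd\theta\wedge\dd\varphi$ are smooth on $S^2$, and $\sigma\ge1$.

For a constant $c>0$, the map $(g,A^I,\chi,C)\mapsto(c^2g,\,cA^I,\,\chi/c,\,c^3C)$ multiplies the
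action by $c^2$, so it takes solutions to solutions. Combined with a rescaling of $v$ and $r$, it
acts on~\eqref{ingoing} and~\eqref{solution} by multiplying each of $m,a,Q,\ell$ by $c$. It is
therefore enough to treat $\ell=1$.

Suppose first that $a\ne0$ and $\Delta\sin\theta\ne0$. Since
$\omega=\omega^0+\sigma\,\dd x/\Delta$, one has $F^I=F[q_IP^I]$. The constants $q_I$ are equal
within each block of $M$. By Lemma~\ref{L:M}, the functions $q_IP^I$ and $q_I\tilde P_I$ thus
satisfy~\eqref{constitutive}, and Lemma~\ref{L:gauge} gives the first of the
equations~\eqref{forms}. The other two are immediate.

By~\eqref{Tgauge}, \eqref{massid} and~\eqref{chargeid}, the last term of~\eqref{einstein} equals
$\cE\,\Pi_{\mu\nu}$, with $\cE$ as in~\eqref{VEfamily}. Also $\chi^2W=\cV$. Hence~\eqref{einstein}
is the identity~\eqref{ricci}.

Let $E_x$ and $E_y$ be the Euler--Lagrange expressions of the two scalars. All other field
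equations now hold, so the Noether identity for diffeomorphism invariance reduces to
$E_x\,\dd x+E_y\,\dd y=0$. The forms $\dd x$ and $\dd y$ are linearly independent, so $E_x=E_y=0$.

Finally, all the fields depend smoothly on the point of $\mathcal M$ and on $a$. The conditions
$a\ne0$ and $\Delta\sin\theta\ne0$ define a dense subset of $\mathcal M\times\mathbb R_a$. By
continuity, the field equations also hold on the axis, on the horizons, and for $a=0$.
\end{proof}

The theory also determines the radial dependence of the metric. Suppose that some solution has a
metric of the form~\eqref{carter}, with unknown $\Delta(x)$ and $Y(y)$, and with the scalars as
its coordinates $x,y$. Whatever the vector fields may be, their stress-energy is traceless. The
trace of~\eqref{einstein} then reads $\Delta''+Y''=\chi^2D''$. Thus $\Delta-\chi^2D$ and $Y$ must
be polynomials of degree at most two, with opposite quadratic coefficients.

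\subsection{Static spherical symmetry and other limits}

For the bbKN profile, the solutions behave as follows:
\begin{itemize}
\item When $a=0$, one has $y=0$ and the sigma model reduces to the phantom scalar
$\arctan(r/\ell)$ of~\cite{BW}. The SV and black-bounce Reissner--Nordstr\"om metrics, for all
$m\ge0$, $Q$ and $\ell$, are then solutions of a single theory.
\item When $m=Q=0$, the vectors and the three-form vanish. The sigma model alone supports the
resulting wormhole, for every $a$.
\item The charge block is excited through $A^4=Qr\,\omega/\rho^2$ and $A^5=Q\ell\,\omega/\rho^2$.
As $\ell\to0$, the first becomes the Kerr--Newman potential and the second vanishes. No charged
dust or fluid is needed.
\item As $x\to\pm\infty$ at fixed $y$, one has $M^{(Q)}\to\diag(1,\,-1-y^2/2)$. Thus $A^4$ is a
canonically normalised Maxwell field at large distances.
\item In the same limit $x^2p_1\to1\mp i\pi y$, while the other $x^2p_I$ and $x^2n_I$ have finite
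limits. So $M^{(m)}$ has a finite limit. Its real part is nondegenerate, since
$f_{13}\to(1+3y^2)/(1+\pi^2y^2)$.
\end{itemize}

\section{Constraints on the matter content}

The action~\eqref{action} has more fields than the static sources, and two of its vector fields
are ghosts. This section examines how far these features are forced. Throughout, $D=-2z$, so
that~\eqref{VEfamily} becomes (with $\ell=1$)
\begin{equation}\label{EKN}
\cE=m\,\frac{3z^4-6z^2y^2-y^4}{2z^3\sigma^3}+Q^2\,\frac{\sigma-2}{\sigma^3}.
\end{equation}
A scalar is called \emph{invariant} if it is independent of $t$ and $\phi$.

\subsection{Nonlinear electrodynamics}

The sources of~\cite{BW,Canate,RS} belong to the class of Lagrangians
\begin{equation}\label{NLED}
R-k(\Phi)(\nabla\Phi)^2-\mathcal L\big(\Phi,\,F_{\mu\nu}F^{\mu\nu},\,F_{\mu\nu}{*F}^{\mu\nu}\big).
\end{equation}
Here $k$ is continuous and may take either sign, and $\mathcal L$ includes any scalar potential. A
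scalar together with a magnetic NLED field was found to be insufficient for rotating black-string
bounces in~\cite{string}. For bbKN one has the following result, which assumes neither symmetry
nor alignment of $F$.

\begin{theorem}\label{T:nogo}
Let $m>0$ and $a\neq0$. No theory of the form~\eqref{NLED} has the bbKN metric as a solution with
invariant $\Phi$, even on a region $r>r_0$.
\end{theorem}

\begin{proof}
Set $\ell=1$. The Einstein equations have the form
\[
R_{\mu\nu}=k\,\partial_\mu\Phi\,\partial_\nu\Phi+\Lambda g_{\mu\nu}+N_{\mu\nu},
\]
where $\Lambda$ is a function and $N$ is a multiple of the Maxwell stress-energy of $F$. Thus $N$
is traceless and, by Rainich's identity, $N^2$ is a multiple of the identity.

Take $x$ so large that $\Delta>0$ and $\cE>0$. Put $b_1=2\Delta/\sigma^3$ and $b_2=2Y/\sigma^3$.
In the orthonormal frame $e_0,\dots,e_3$ of~\eqref{carter}, Lemma~\ref{L:ricci} gives
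\[
R^\mu{}_\nu=\diag(\cV-\cE,\ \cV-\cE-b_1,\ \cV+\cE-b_2,\ \cV+\cE).
\]
As $\Phi$ is invariant, $e_0$ and $e_3$ are eigenvectors of $N$, with eigenvalues
$\cV-\Lambda\mp\cE$. These have equal squares, so $\Lambda=\cV$ and $N^2=\cE^2$. The remaining
$2\times2$ block of $N$ is
\[
\diag(-\cE-b_1,\ \cE-b_2)-k\,\dd\Phi\otimes\dd\Phi ,
\]
and it must have trace zero and determinant $-\cE^2$.

The trace condition is $-k(\nabla\Phi)^2=b_1+b_2>0$. Hence $k<0$, and one may define
$\Psi=\int\sqrt{-k}\,\dd\Phi$. The two conditions are linear in the squared components of
$\dd\Psi$. Solving them and passing to coordinate components gives
\[
\Psi_x^2=\frac2{\sigma^2}\,\frac{2\cE+b_1}{2\cE+b_1-b_2},\qquad
\Psi_y^2=\frac2{\sigma^2}\,\frac{2\cE-b_2}{2\cE+b_1-b_2}.
\]

Let $x\to\infty$. Uniformly in $|y|<|a|$, one has $b_1\sim2x^{-4}$ and $b_2=O(x^{-6})$. Also
$\cE\sim Q^2x^{-4}$ if $Q\ne0$, and $\cE\sim\frac32mx^{-5}$ if $Q=0$. There are therefore
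constants $c_1,c_2>0$ such that, for large $x$,
\[
\Psi_x=\pm\sqrt2\,x^{-2}+O(x^{-4}),\qquad c_1x^{-5/2}\le|\Psi_y|\le c_2x^{-2}.
\]
By continuity, each derivative has a fixed sign there. Fix $y_1<y_2$ in $(-|a|,|a|)$, and let
$\delta(x)=\Psi(x,y_2)-\Psi(x,y_1)$. Then $\delta\to0$ and $\delta'=O(x^{-4})$, so
$\delta=O(x^{-3})$. This contradicts $|\delta|\ge c_1(y_2-y_1)x^{-5/2}$.
\end{proof}

\subsection{The null energy condition}

Every black-bounce violates the null energy condition (NEC). One can still ask whether the
violation can be confined to the scalars. Take $Q=0$ and $m>0$. By the \emph{exterior} is meant
the connected component of $\{\Delta>0\}$ which reaches $r\to+\infty$. Let $R_*$ be the infimum of
$\sqrt{r^2+\ell^2}$ over the exterior. Then $R_*=m+\sqrt{m^2-a^2}$ if there is a horizon, and
$R_*=\ell$ for a traversable wormhole.

\begin{theorem}\label{T:nec}
Consider black-bounce Kerr with $m>0$.
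\begin{itemize}
\item[(i)] Let $a^2>(2\sqrt3-3)R_*^2$. Suppose the exterior is sourced by minimally coupled
invariant scalars together with further matter. The scalars may be of any number, with any
Lagrangian built from them and their first derivatives. Then the further matter violates the NEC.
\item[(ii)] There is a fixed theory of the form~\eqref{action}, with only two vector fields and
with $f$ positive definite, which has the exterior as a solution whenever
$a^2<(2\sqrt3-3)R_*^2$. If there is a horizon, equality is also allowed. The couplings are
analytic on the field domain $\mathcal U=\{y^2<(2\sqrt3-3)z^2\}$.
\end{itemize}
Consequently, the exterior of a black hole in this family can be sourced by invariant scalars and
NEC-obeying matter if and only if
\begin{equation}\label{threshold}
a^2\le\tfrac{\sqrt3}{2}\,m^2\qquad(|a|\lesssim0.93\,m),
\end{equation}
whatever the value of $\ell$.
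\end{theorem}

\begin{proof}
Set $\ell=1$. By~\eqref{EKN}, $\cE$ is positive on $\mathcal U$ and negative outside its closure.

(i) The null vector $e=e_0+e_3$ is tangent to the Killing orbits, so invariant scalars contribute
nothing to $T_{\mu\nu}e^\mu e^\nu$. By Lemma~\ref{L:ricci}, $R_{\mu\nu}e^\mu e^\nu=2\cE$. This is
negative at exterior points near the axis with $z$ close to $R_*$.

(ii) Under the stated condition, the scalars~\eqref{solution} map the exterior into $\mathcal U$.
Keep only $A^2$ and $A^3$, and write $p=(p_2,p_3)^T$ and $n=(n_2,n_3)^T$. The proof of
Theorem~\ref{T:main} applies unchanged to any symmetric $M$ with $Mp=n$. It remains to find such
an $M$ with positive definite real part.

By~\eqref{massid}, $\re(p^\dagger n)=\cE/m>0$ on $\mathcal U$. Hence $\xi=n+p$ and $\eta=n-p$
satisfy $|\eta|<|\xi|$. Let $U\in SU(2)$ have first column $\xi/|\xi|$, and put
$(\mu,\nu)^T=U^T\eta/|\xi|$. Then $\epsilon=1-|\mu|^2-|\nu|^2$ is positive. Following Parrott's
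completion of a contraction~\cite{Parrott}, define
\[
Z_0=\begin{pmatrix}\mu&\nu\\ \nu&-\bar\mu\nu^2/(1-|\mu|^2)\end{pmatrix},\qquad Z=\bar UZ_0U^\dagger .
\]
The Hermitian matrix $1-Z_0Z_0^\dagger$ has upper left entry $\epsilon$ and determinant
$\epsilon^2/(1-|\mu|^2)$, so it is positive definite. Thus $Z$ is symmetric, $\|Z\|<1$, and
$Z\xi=\eta$.

Now take $M=(1+Z)(1-Z)^{-1}$. This is symmetric, and real-analytic on $\mathcal U$. It satisfies
$Mp=n$, because $(1-Z)\xi=2p$ and $(1+Z)\xi=2n$. Its real part is
\[
f=\tfrac12(M+M^\dagger)=(1-Z^\dagger)^{-1}(1-Z^\dagger Z)(1-Z)^{-1}>0 .
\]
The vector fields therefore obey the NEC. So does the three-form, whose stress-energy is
proportional to the metric.

Finally, suppose there is a horizon, and put $d=\sqrt{m^2-a^2}$. Then $a^2/R_*^2=(m-d)/(m+d)$.
This is at most $2\sqrt3-3$ exactly when $d\ge\frac12(\sqrt3-1)m$, which
is~\eqref{threshold}.
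\end{proof}

If $a^2<(2\sqrt3-3)\ell^2$, the scalars map all of $\mathcal M$ into $\mathcal U$. The theory of
part~(ii) then supports the interior and the bounce as well.

\section{Discussion}

The black-bounce Kerr--Newman spacetimes with $m\ge0$, whether regular black holes or traversable
wormholes, are exact solutions of one Lagrangian field theory coupled to standard GR. The bounce is
held open by a phantom sigma model on the round sphere. The mass and charge are carried by fluxes,
the spin fixes the band of field space which the solution occupies, and $\ell$ is set by the
scaling symmetry of the field equations. The usual static source does not survive rotation, and
for $Q=0$ the need for exotic matter beyond the scalars begins at a definite spin.

The construction has limitations. The vector couplings were designed for the purpose, and they are
not unique. The number of fields is not claimed to be minimal. The solutions~\eqref{solution} have
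correlated fluxes, and no Birkhoff-type theorem is claimed for general fluxes. At spatial infinity
the scalars approach the pole of the sphere omitted by the coordinates $(x,y)$, where the limits of
the couplings depend on $y$. Because it contains ghosts, the theory should be regarded as an
effective classical description. The Vaidya black-bounce is not covered.

With an action available, the coupled perturbation equations of a rotating black-bounce are well
defined, so its stability and ringdown can be studied beyond the test-field approximation.
Stability is not addressed here and should not be presumed, since static SV with the source
of~\cite{BW} has recently been found to be unstable~\cite{BIK}. It would also be of interest to
decide whether the vector perturbations separate, which is the counterpart in this theory of the
question about Maxwell's equations raised in~\cite{Simpson}.

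\end{document}
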